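\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{Arc-disjoint branchings with prescribed roots in digraphs of independence number two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \textbf{good $(u,v)$-pair} consists of an out-branching rooted at $u$ and an in-branching rooted at $v$ which share no arc. Bang-Jensen, Bessy, Havet and Yeo conjectured that every 2-arc-strong digraph of independence number 2 has a good $(s,s)$-pair for every vertex $s$. We disprove this by constructing a 2-strong counterexample of each order $n\ge 7$. We then show that vertices of in- or out-degree two are responsible for all counterexamples: every 2-arc-strong digraph with independence number at most 2 and minimum semidegree at least 3 has a good $(u,v)$-pair for all vertices $u,v$, equal or not. Each of the three hypotheses is best possible.
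\end{abstract}

\noindent\textbf{Keywords:} arc-disjoint branchings; good pair; independence number; arc-connectivity; semicomplete digraph

\section{Introduction}

We use the notation of \cite{BG}. Digraphs have no loops or parallel arcs, but may have 2-cycles. An \textbf{out-tree} is an orientation of a tree in which one vertex, the \textbf{root}, can reach all the others. An \textbf{in-tree} is the reverse of an out-tree. Spanning out-trees and in-trees are called \textbf{out-branchings} and \textbf{in-branchings}. A digraph is \textbf{$k$-arc-strong} if it remains strongly connected whenever fewer than $k$ arcs are deleted. It is \textbf{$k$-strong} if it has more than $k$ vertices and the same holds for the deletion of vertices. We write $\alpha(D)$ for the independence number of $D$ and $\delta^0(D)$ for its \textbf{minimum semidegree}, the smallest of all in- and out-degrees. Digraphs with $\alpha(D)=1$ are \textbf{semicomplete}.

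The packing of branchings of one kind is governed by the following theorem, which we state for in-branchings.

\begin{thm}[Edmonds \cite{Ed}]\label{edmonds}
Let $v_1,\dots,v_k$ be vertices, not necessarily distinct, of a directed multigraph $H$. There are arc-disjoint in-branchings rooted at $v_1,\dots,v_k$ if and only if $d^+(W)\ge |\{i: v_i\notin W\}|$ for every non-empty $W\subseteq V(H)$.
\end{thm}

Mixing the two kinds is much harder. A \textbf{good $(u,v)$-pair} is an out-branching rooted at $u$ together with an arc-disjoint in-branching rooted at $v$. If the roots are not specified we speak of a \textbf{good pair}. Thomassen proved that deciding the existence of a good $(u,u)$-pair is NP-complete (see \cite{BJ}), and he conjectured that large arc-connectivity forces one \cite{Th}. This was recently confirmed.

\begin{thm}[Bang-Jensen, Jian, Lu and Wang \cite{BJLW}]\label{three}
Every 3-arc-strong digraph has a good $(u,v)$-pair for all vertices $u,v$.
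\end{thm}

The constant 3 cannot be lowered \cite{BBHY}, so the remaining question is which 2-arc-strong digraphs have such pairs. Arc-connectivity 2 suffices, for all choices of roots, in semicomplete digraphs \cite{BY,BW} and in semicomplete split digraphs \cite{AHLS}. For independence number 2, Bang-Jensen, Bessy, Havet and Yeo \cite{BBHY} proved that arc-connectivity 2 gives a good pair, and showed that two distinct roots cannot always be prescribed. They conjectured that a common root can.

\begin{conj}[{\cite[Section 8]{BBHY}}]\label{conj}
Every 2-arc-strong digraph $D$ with $\alpha(D)=2$ has a good $(s,s)$-pair for every $s\in V(D)$.
\end{conj}

They observed that the statement does not extend to directed multigraphs. Our first result is that it already fails for digraphs.

\begin{thm}\label{counter}
For every $n\ge7$ there is a 2-strong digraph $D$ on $n$ vertices with $\alpha(D)=2$ which has no good $(s,s)$-pair for $n-6$ of its vertices $s$.
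\end{thm}

These digraphs have minimum semidegree 2. Our main theorem shows that this is unavoidable, and that once it is excluded the two roots may be chosen independently.

\begin{thm}\label{main}
Let $D$ be a 2-arc-strong digraph with $\alpha(D)\le2$ and $\delta^0(D)\ge3$. Then $D$ has a good $(u,v)$-pair for all $u,v\in V(D)$ (possibly $u=v$).
\end{thm}

Every 3-arc-strong digraph with more than one vertex has $\delta^0\ge3$, so Theorem \ref{main} strengthens Theorem \ref{three} for independence number 2. None of its hypotheses can be relaxed. Theorem \ref{counter} shows this for the semidegree. For the arc-connectivity, \cite{BBHY} gives strong digraphs with $\alpha=2$, arbitrarily large minimum semidegree and no good pair. The next result deals with the independence number.

\begin{thm}\label{alpha3}
For every $d\ge3$ there is a 2-arc-strong digraph $D$ with $\alpha(D)=3$ and $\delta^0(D)\ge d$ which has no good $(s,s)$-pair for some vertex $s$.
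\end{thm}

\textbf{Outline of the paper.} Section \ref{sec:prelim} collects the tools we quote. Section \ref{sec:forests} gives a cut condition under which two arc-disjoint trees can be completed to a good pair. In Section \ref{sec:tight} we study the arc cuts of size two. There are at most two minimal ones in each direction, and when there are two, they induce semicomplete digraphs which can be contracted. Section \ref{sec:double} treats the directed multigraphs that result from these contractions. Theorems \ref{counter}, \ref{main} and \ref{alpha3} are proved in Section \ref{sec:proof}.

\section{Terminology and preliminaries}\label{sec:prelim}

The subdigraph induced by a vertex set $W$ is denoted by $D\langle W\rangle$. The numbers of arcs entering and leaving $W$ are $d^-(W)$ and $d^+(W)$. Both functions are submodular, that is,
\[
d^+(W\cap W')+d^+(W\cup W')\le d^+(W)+d^+(W'),
\]
and likewise for $d^-$. For a statement $\mathcal S$, we let $[\mathcal S]$ be 1 if $\mathcal S$ is true and 0 otherwise. A \textbf{$(y,T)$-path} starts at $y$ and has its last vertex, and no other, in $T$. An \textbf{out-forest rooted at $S$} is a union of vertex-disjoint out-trees whose set of roots is $S$, and \textbf{in-forests} are defined similarly. A directed multigraph has a \textbf{double arc} $xy$ if it has at least two arcs from $x$ to $y$.

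Reversing all arcs turns a good $(u,v)$-pair into a good $(v,u)$-pair. Thus each statement below has a \textbf{dual}, which we use without separate proof.

In semicomplete digraphs the existence of a good pair reduces to a question about paths.

\begin{thm}[Bang-Jensen and Wang \cite{BW}]\label{semi}
Let $K$ be a semicomplete digraph and let $p,x\in V(K)$. Suppose that, for all $z,w\in V(K)$, there are a $(p,z)$-path and a $(w,x)$-path which are arc-disjoint. Then $K$ has a good $(p,x)$-pair, unless $K$ is one of a short list of digraphs, each with at most four vertices and at most seven arcs.
\end{thm}

We also need the directed splitting-off theorem.

\begin{thm}[Mader \cite{Ma}]\label{mader}
Let $H$ be a $k$-arc-strong directed multigraph and let $z$ be a vertex with $d^+(z)=d^-(z)$. The arcs entering $z$ can be paired with the arcs leaving $z$ so that deleting $z$, and adding a new arc $pq$ for each pair $(pz,zq)$ with $p\ne q$, gives a $k$-arc-strong directed multigraph.
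\end{thm}

\begin{lem}\label{copies}
Let $H'$ be obtained from a directed multigraph $H$ by adding copies of double arcs and copies of arcs leaving $v$. If $H'$ has a good $(u,v)$-pair, then so has $H$.
\end{lem}

\begin{proof}
A branching uses at most one arc from each class of parallel arcs, and an in-branching rooted at $v$ uses no arc leaving $v$.
\end{proof}

\section{Completing arc-disjoint out- and in-forests}\label{sec:forests}

The two results of this section are variants of Lemmas 3.3 and 3.1 of \cite{BJLW}. The method is taken from that paper and goes back to Lov\'asz's proof \cite{Lo} of Theorem \ref{edmonds}. We need a version in which the sets containing one specified vertex may have one arc too few, so we give full proofs.

\begin{lem}\label{path}
Let $H$ be a directed multigraph on $V$, let $S,T\subseteq V$, and let $y\notin T$ be a vertex which can reach $T$. Put $f(W)=2+[W\cap T=\emptyset]$ and suppose that $d^-(W)\ge f(W)-[y\in W]$ for all non-empty $W\subseteq V\setminus S$. Then there is a $(y,T)$-path $P$, with last vertex $z$, such that
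\[
d^-_{H-A(P)}(W)\ge 2-[z\in W]\qquad\text{for all non-empty } W\subseteq V\setminus S .
\]
\end{lem}

\begin{proof}
We grow an out-tree $F$ rooted at $y$, one arc at a time, and let $z$ be the vertex added last. We maintain two properties.
\begin{itemize}
\item[(a)] $d^-_{H-A(F)}(W)\ge f(W)-1$ for all non-empty $W\subseteq V\setminus S$. Call $W$ \textbf{critical} if equality holds.
\item[(b)] Every critical set which meets $T$ contains $z$.
\end{itemize}
Both hold when $F$ consists of $y$ alone.

Let $W,W'$ be intersecting critical sets. We have $f(W)+f(W')\le f(W\cap W')+f(W\cup W')$, and the inequality is strict if $W$ and $W'$ meet $T$ while $W\cap W'$ does not. Hence, by (a) and submodularity, $W\cap W'$ is critical, and it meets $T$ if both $W$ and $W'$ do.

Suppose that $F$ does not yet meet $T$. Let $C$ be the intersection of all critical sets meeting $T$, or $C=V$ if there are none. In the former case (b) and the previous paragraph show that $C$ is critical and meets $T$, so $C\not\subseteq V(F)$. We look for an arc $pq$, with $p\in V(F)$ and $q\in C\setminus V(F)$, which enters no critical set.

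If every critical subset of $C$ lies in $V(F)$, then $C=V$ and any arc leaving $V(F)$ will do. One exists because $y$ can reach $T$. Otherwise, choose a minimal critical set $W\subseteq C$ with $W\not\subseteq V(F)$. The set $W\setminus V(F)$ avoids $y$, so at least $f(W\setminus V(F))\ge f(W)$ arcs enter it, and none of them is in $F$. Only $f(W)-1$ arcs outside $F$ enter $W$. Thus some arc $pq$ goes from $W\cap V(F)$ to $W\setminus V(F)$. If $pq$ entered a critical set $W'$, then $W\cap W'$ would be a critical set containing $q$ but not $p$, against the choice of $W$.

Adding $pq$ to $F$ preserves (a). It also preserves (b), since the old critical sets meeting $T$ contain $C$, and the new critical sets are entered by $pq$. We stop when $z\in T$ and let $P$ be the $(y,z)$-path in $F$. The required inequality follows from (a) and (b).
\end{proof}

\begin{thm}\label{forests}
Let $H$ be a directed multigraph on $V$, let $S,T\subseteq V$ be non-empty, and let $y\in V$. Put
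\[
k(W)=2+[W\cap(S\cup T)=\emptyset]-[y\in W].
\]
Suppose that $d^-(W)\ge k(W)$ for all non-empty $W\subseteq V\setminus S$, and that $d^+(W)\ge k(W)$ for all non-empty $W\subseteq V\setminus T$. Then $H$ has a spanning out-forest rooted at $S$ and a spanning in-forest rooted at $T$ which are arc-disjoint.
\end{thm}

\begin{proof}
We use induction on $|V\setminus S|+|V\setminus T|$, the case $S=T=V$ being trivial. If $y\in S\cap T$, then $y$ lies in none of the sets in the hypothesis, and we may replace it by any vertex outside $S\cap T$. So, by duality, assume that $y\notin T$.

Every non-empty set avoiding $T$ has a leaving arc, so $y$ can reach $T$. Let $P$ and $z$ be given by Lemma \ref{path}. We check the hypothesis for $H-A(P)$, the sets $S$ and $T'=T\cup V(P)$, and the vertex $z$. A set avoiding $T'$ does not contain $y$ and is incident with no arc of $P$, so it satisfies the inequalities required of it. A set $W$ which avoids $S$ and meets $T'$ needs in-degree at least $2-[z\in W]$, and this is the conclusion of Lemma \ref{path}.

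By induction, $H-A(P)$ has arc-disjoint spanning forests rooted at $S$ and $T'$. Adding $P$ to the in-forest finishes the proof.
\end{proof}

\section{Tight sets in digraphs of independence number two}\label{sec:tight}

In this section $D=(V,A)$ is a 2-arc-strong digraph with $\alpha(D)\le2$ and $\delta^0(D)\ge3$, and $u,v\in V$ are fixed. A set $X\subseteq V-v$ is \textbf{out-tight} if $d^+(X)=2$. Dually, a set $Y\subseteq V-u$ is \textbf{in-tight} if $d^-(Y)=2$. Minimality refers to inclusion.

\begin{lem}\label{tight}
The following statements hold.
\begin{itemize}
\item[(i)] Every out-tight set has at least four vertices.
\item[(ii)] There are at most two minimal out-tight sets, and if there are two, they are disjoint.
\item[(iii)] If a minimal out-tight set $X$ meets a minimal in-tight set $Y$, then $X\subseteq Y$ or $Y\subseteq X$.
\end{itemize}
\end{lem}

\begin{proof}
If $1\le|X|\le3$, then $d^+(X)\ge3|X|-|X|(|X|-1)\ge3$. This proves (i).

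The union of two out-tight sets avoids $v$, so its out-degree is at least 2. By submodularity, a non-empty intersection of two out-tight sets is therefore out-tight. Hence distinct minimal ones are disjoint. Suppose that there are three of them. At most six arcs join them to each other. Pick one vertex from each set, uniformly and independently. By (i), the expected number of arcs between the chosen vertices is at most $6/16<1$. So $D$ has three independent vertices, a contradiction. This proves (ii).

For (iii), suppose that $X\setminus Y$ and $Y\setminus X$ are both non-empty. Submodularity, applied to $X$ and $V\setminus Y$, gives
\[
d^+(X\setminus Y)+d^-(Y\setminus X)\le d^+(X)+d^-(Y)=4 .
\]
Both terms on the left are at least 2. Thus $X\setminus Y$ is an out-tight proper subset of $X$, which is impossible.
\end{proof}

\begin{lem}\label{two}
Suppose that there are two minimal out-tight sets $X_1,X_2$.
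\begin{itemize}
\item[(i)] Every vertex outside $X_1\cup X_2$ has two out-neighbours in $X_1$ or two out-neighbours in $X_2$.
\item[(ii)] If $x$ is the tail of an arc leaving $X_i$, then $D\langle X_i\rangle$ has a good $(p,x)$-pair for every $p\in X_i$.
\end{itemize}
\end{lem}

\begin{proof}
Let $c$ be the number of arcs between $X_1$ and $X_2$. Then $d^+(X_1\cup X_2)=4-c$, and since $v\notin X_1\cup X_2$ we have $c\le2$.

Let $z\notin X_1\cup X_2$ have $n_i$ non-neighbours in $X_i$. If $n_i=0$ for some $i$, then $z$ has at least four neighbours in $X_i$. At most two of them dominate $z$, so (i) holds for $z$. Now let $n_1,n_2\ge1$. As $\alpha(D)\le2$, every non-neighbour of $z$ in $X_1$ is adjacent to every non-neighbour of $z$ in $X_2$. Hence $n_1+n_2\le n_1n_2+1\le c+1$, and $z$ has at least $7-c$ neighbours in $X_1\cup X_2$. At most $4-c$ of them dominate $z$. So $z$ dominates at least three of them, which proves (i).

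For (ii), put $K=D\langle X_i\rangle$. Since $c\le2$, some vertex of $X_{3-i}$ has no neighbour in $X_i$, and so $K$ is semicomplete. Also, $K$ has at least $3|X_i|-2\ge10$ arcs, so it is not an exception in Theorem \ref{semi}.

Let $W$ be a non-empty proper subset of $X_i$. By minimality, $d^+_D(W)\ge3$. Only two arcs leave $X_i$, and one of them has tail $x$. Therefore $d^+_K(W)\ge1+[x\notin W]$. By Theorem \ref{edmonds}, for each $z\in X_i$ there are arc-disjoint in-branchings of $K$ rooted at $z$ and at $x$. The first contains a $(p,z)$-path, and the second contains a $(w,x)$-path for every $w\in X_i$. Now (ii) follows from Theorem \ref{semi}.
\end{proof}

\section{Good pairs in directed multigraphs with double arcs}\label{sec:double}

\begin{lem}\label{kernel}
Let $H$ be a 2-arc-strong directed multigraph on $V$, and let $R,L\subseteq V$ have at most two vertices each. Suppose that every vertex outside $R$ has a double arc to a vertex of $R$, and that every vertex outside $L$ has a double arc from a vertex of $L$. Then $H$ has a good $(u,v)$-pair for all $u,v\in V$.
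\end{lem}

\begin{proof}
Suppose that $u\notin R$, and let $ur$ be a double arc with $r\in R$. A good $(r,v)$-pair gives a good $(u,v)$-pair: delete from the out-branching the arc entering $u$, and add a copy of $ur$ not used by the in-branching. By this and its dual, it suffices to treat $u\in R$ and $v\in L$. We use induction on $|V|$.

Suppose that there is a vertex $z\notin R\cup L$. It has a double arc entering it and a double arc leaving it. By Lemma \ref{copies}, we may add copies of these until $d^+(z)=d^-(z)$. Split off $z$ by Theorem \ref{mader}. The result again satisfies the hypothesis, so it has a good $(u,v)$-pair.

Replace each new arc in this pair by the two arcs from which it arose. This gives two arc-disjoint subdigraphs of $H$. One contains an out-tree rooted at $u$, the other an in-tree rooted at $v$, and both trees cover $V-z$. If the out-tree misses $z$, add a copy of the double arc entering $z$ which the in-tree does not use. Then, if the in-tree misses $z$, add a copy of the double arc leaving $z$ which the out-tree does not use. We obtain a good $(u,v)$-pair.

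Hence we may assume that $V=R\cup L$. If $V\setminus\{u,v\}$ has at most one vertex, apply Theorem \ref{forests} with $S=\{u\}$, $T=\{v\}$, and $y$ equal to that vertex if it exists. Otherwise $V\setminus\{u,v\}=\{r,t\}$, where $r\neq t$, $R=\{u,r\}$ and $L=\{v,t\}$. Note that $u=v$ is still possible.

\medskip
\noindent\textbf{Case 1: $tr$ is a double arc.} By Lemma \ref{copies}, we may assume that it has at least three copies.

If there is an arc $ut$, delete it together with one copy of $tr$. Every non-empty set $W\subseteq V-v$ still has out-degree at least $2-[u\in W]$, and the in-degree of $v$ is unchanged. So Theorem \ref{forests} applies with $S=\{u,t,r\}$, $T=\{v\}$ and $y=u$. Adding the path $utr$ to the out-forest gives a good $(u,v)$-pair.

If there is no arc $ut$, then, as $d^-(t)\ge2$, there is an arc $vt$ or a double arc $rt$. By Lemma \ref{copies}, we may assume that $d^-(t)\ge3$. Since also $d^+(t)\ge3$, Theorem \ref{forests} applies with $S=\{u\}$, $T=\{v\}$ and $y=r$.

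\medskip
\noindent\textbf{Case 2: $tr$ is not a double arc.} Then the hypothesis gives arcs $vr$ and $tu$. Take arc-disjoint $(u,v)$-paths $Q$ and $P$, both trivial if $u=v$. If these paths are $utv$ and $urv$, name them so that $Q=utv$. Let $F^+$ be $Q$, together with the arc $vr$ if $r\notin V(Q)$. Let $F^-$ be $P$, together with the arc $tu$ if $t\notin V(P)$. These trees are arc-disjoint. The out-tree $F^+$ can miss only $t$, and the in-tree $F^-$ can miss only $r$.

At most one arc of $F^-$ enters $t$, so if $t\notin V(F^+)$, some unused arc attaches $t$ to $F^+$. Similarly, if $r\notin V(F^-)$, some unused arc attaches $r$ to $F^-$. We are done unless both attachments are needed and each has only one available arc. In that case $P$ contains $t$ but not $r$, while $Q$ contains $r$ but not $t$. So $P=utv$ and $Q=urv$, contrary to our naming.
\end{proof}

\section{Arc-disjoint in- and out-branchings in digraphs of small independence number}\label{sec:proof}

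We begin with the two constructions.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,every node/.style={circle,draw,inner sep=1.5pt}]
\node (a1) at (0,1.5) {$a_1$};  \node (b1) at (4,1.5) {$b_1$};
\node (a2) at (0,-1.5) {$a_2$}; \node (b2) at (4,-1.5) {$b_2$};
\node (z1) at (2,0.7) {$z_1$};  \node (z2) at (2,-0.7) {$z_2$};
\draw[->] (a1)--(z1); \draw[->] (z1)--(b1); \draw[->] (z2)--(b2); \draw[->] (a2)--(z2);
\draw[->,dashed] (a1)--(b1); \draw[->,dashed] (a2)--(b2);
\draw[->,dashed] (z1) to[bend left=25] (z2);
\draw[->,dashed] (z2) to[bend left=25] (z1);
\end{tikzpicture}
\caption{The eight arcs of $G_n$ which both branchings depend on. One branching would have to contain all the solid arcs and the other all the dashed arcs.}
\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $G_n$ consist of a tournament $K$ on $n-6$ vertices, six further vertices $a_1,a_2,b_1,b_2,z_1,z_2$, and the following arcs:
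\begin{itemize}
\item $a_iz_i$, $z_ib_i$ and $a_ib_i$ for $i=1,2$, together with $z_1z_2$ and $z_2z_1$ (see Figure \ref{fig});
\item all arcs from $\{b_1,b_2\}$ to $\{a_1,a_2\}\cup V(K)$, and all arcs from $V(K)$ to $\{a_1,a_2\}$.
\end{itemize}

The non-neighbours of $z_i$ are $a_{3-i}$, $b_{3-i}$ and the vertices of $K$, and these are pairwise adjacent. The only non-adjacent pairs avoiding $z_1$ and $z_2$ are $\{a_1,a_2\}$ and $\{b_1,b_2\}$. Thus $\alpha(G_n)=2$.

Put $G=G_n-V(K)$. The digraph $G-z_1$ has the spanning cycle $a_1b_1a_2z_2b_2a_1$, and $G-a_1$ is spanned by the cycles $a_2z_2z_1b_1a_2$ and $a_2b_2a_2$. We may exchange the indices 1 and 2, or reverse all arcs and exchange each $a_i$ with $b_i$, without changing $G$. So $G$ is 2-strong. Each vertex of $K$ has two in-neighbours and two out-neighbours in $G$, and hence $G_n$ is 2-strong as well.

Suppose that $G_n$ has a good $(s,s)$-pair with $s\in V(K)$. The eight arcs
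\[
a_1z_1,\quad a_1b_1,\quad z_1b_1,\quad z_1z_2,\quad a_2z_2,\quad a_2b_2,\quad z_2b_2,\quad z_2z_1
\]
are all the arcs with tail in $\{a_1,a_2,z_1,z_2\}$, and also all the arcs with head in $\{b_1,b_2,z_1,z_2\}$. The in-branching contains exactly one arc with each of these four tails, and the out-branching contains exactly one arc with each of these four heads. So the branchings partition the eight arcs. Consecutive arcs in the list share a tail or a head, and therefore lie in different branchings. It follows that $z_1z_2$ and $z_2z_1$ lie in the same branching, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alpha3}]
Take six disjoint complete digraphs of order $d+1$, with vertex sets $L_i$ and $R_i$ for $i=1,2,3$, and one more vertex $s$. Add all arcs from $L_i$ to $R_i$ for each $i$, all arcs from $L_3$ to $s$, and all arcs from $s$ to $R_3$. Finally add eight \textbf{single} arcs, one from the first set to the second in each of the pairs
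\[
R_1L_1,\quad R_1L_3,\quad R_2L_3,\quad R_2L_2,\quad R_3L_2,\quad R_3L_1,\quad L_1R_2,\quad L_2R_1 .
\]
We name these arcs by the pairs. The resulting digraph $D$ has $\delta^0(D)\ge d$. It is covered by three semicomplete digraphs, and no arc joins two of $L_1,L_2,L_3$, so $\alpha(D)=3$.

The six sets are strongly connected to each other by the cycle $R_3L_1R_2L_2R_1L_3R_3$, by the cycle $R_3L_2R_1L_1R_2L_3R_3$, and by the union of the cycles $R_3L_iR_iL_3R_3$ for $i=1,2$. Each single arc is avoided by one of these three, and deleting any other arc clearly leaves $D$ strong. Thus $D$ is 2-arc-strong.

Suppose that $(B^+,B^-)$ is a good $(s,s)$-pair. The in-branching $B^-$ leaves each $R_i$, and the out-branching $B^+$ enters each $L_i$. Only the first six single arcs can serve for this, so they belong alternately to $B^-$ and $B^+$. By symmetry between the indices 1 and 2, we may assume that $R_1L_1,R_2L_3,R_3L_2$ lie in $B^-$ and the other three lie in $B^+$. The only arcs leaving $L_1\cup R_1$ are $R_1L_3$ and $L_1R_2$, so $L_1R_2$ lies in $B^-$. The only arcs entering $L_2\cup R_2$ are $R_3L_2$ and $L_1R_2$, so $L_1R_2$ also lies in $B^+$. This is a contradiction.
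\end{proof}

We turn to Theorem \ref{main}, and first settle the case in which Lemma \ref{two} is not available in both directions.

\begin{lem}\label{one}
Let $D,u,v$ be as in Section \ref{sec:tight}. If there is at most one minimal out-tight set, then $D$ has a good $(u,v)$-pair.
\end{lem}

\begin{proof}
Choose a vertex $r$ which lies in every out-tight set. If there is no in-tight set, put $t=u$. Otherwise, by the dual of Lemma \ref{tight}(ii), the minimal in-tight sets are $Y_1$ and possibly $Y_2$. If there are two, the dual of Lemma \ref{two}(i) lets us number them so that $Y_2$ contains $v$ or an in-neighbour $w$ of $v$. Choose $t\in Y_1$.

Every non-empty proper subset of $V$ has out-degree at least 2, and at least 3 if it avoids $v$ and $r$. By Theorem \ref{edmonds}, $D$ has three arc-disjoint in-branchings, rooted at $v$, $r$ and $t$. Let $Q$ be the $(u,t)$-path in the third, and put $S=V(Q)$. The first two show that
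\begin{equation}\label{eq}
d^+_{D-A(Q)}(W)\ge2-[r\in W]\qquad\text{for all non-empty } W\subseteq V-v .
\end{equation}

If $Y_2$ exists and avoids $S\cup\{v\}$, put $T=\{v,w\}$ and $H=D-A(Q)-wv$. Otherwise put $T=\{v\}$ and $H=D-A(Q)$. We verify the hypothesis of Theorem \ref{forests} for $H$, $S$, $T$ and $y=r$.

Let $W\neq\emptyset$ avoid $T$. Then $d^+_H(W)\ge2-[r\in W]$ by (\ref{eq}). If $W$ also avoids $S$, then $d^+_H(W)=d^+_D(W)\ge3-[r\in W]$.

Now let $W\neq\emptyset$ avoid $S$, so that no arc of $Q$ enters $W$. If $W$ is in-tight, then it contains a minimal in-tight set, which must be $Y_2$ because $t\in S$. So $W$ meets $T$ and is entered by no deleted arc, and $d^-_H(W)=2$ as required. If $W$ is not in-tight, then $d^-_D(W)\ge3$. The only deleted arc which can enter $W$ is $wv$, and if it does, then $W$ meets $T$. Again the required inequality holds.

Theorem \ref{forests} gives arc-disjoint spanning forests in $H$. Add $Q$ to the out-forest, and add $wv$ to the in-forest if it was deleted. The result is a good $(u,v)$-pair.
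\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{one}, Lemma \ref{tight}(ii) and their duals, we may assume that there are exactly two minimal out-tight sets $X_1,X_2$ and exactly two minimal in-tight sets $Y_1,Y_2$. By Lemma \ref{tight}, any two of these four sets are disjoint or nested. Contract each maximal one to a single vertex, keeping parallel arcs and deleting loops. The resulting directed multigraph $H$ is 2-arc-strong.

Let $R$ consist of the images of $X_1$ and $X_2$ in $H$, and let $L$ consist of the images of $Y_1$ and $Y_2$. A vertex of $H$ outside $R$ represents a set disjoint from $X_1\cup X_2$. By Lemma \ref{two}(i), it has a double arc to a vertex of $R$. Dually, each vertex outside $L$ has a double arc from a vertex of $L$. By Lemma \ref{kernel}, $H$ has a good pair $(B^+,B^-)$ rooted at the images of $u$ and $v$. We regard its arcs as arcs of $D$.

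Consider a contracted set $X_i$. Since $v\notin X_i$, exactly one arc of $B^-$ leaves $X_i$. Let $x$ be its tail. Let $p=u$ if $u\in X_i$, and otherwise let $p$ be the head of the unique arc of $B^+$ entering $X_i$. By Lemma \ref{two}(ii), $D\langle X_i\rangle$ has a good $(p,x)$-pair. Add its out-branching to $B^+$ and its in-branching to $B^-$. Treat each remaining contracted set $Y_j$ in the dual way. Once all contracted sets have been expanded, we have a good $(u,v)$-pair in $D$.
\end{proof}

Theorem \ref{main} shows that every counterexample to Conjecture \ref{conj} has a vertex of in-degree or out-degree two. We have not determined all counterexamples. Also, Theorem \ref{alpha3} concerns a prescribed root, so it leaves open Problem 28 of \cite{BBHY}, which asks for a 2-arc-strong digraph of independence number 3 with no good pair at all.

\end{document}
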